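\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Critical temperature of a homogeneous dilute weakly interacting Bose gas: universal logarithms through sixth order in the scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The published expansion of the critical temperature of a homogeneous dilute Bose gas stops at second order in $x=a_sn_0^{1/3}$. Using dimensional reduction and the renormalization group, we show that $\Delta T_C/T_C^{(0)}=\sum c_{kj}x^k\ln^jx$ with $j\le k/2$ at every order. We calculate all logarithmic terms through fourth order and the leading ones at fifth and sixth order: $c_{31}=607(2)$, $c_{42}=952.32$, $c_{41}=1.99(1)\times10^4$, $c_{52}=9.86(3)\times10^4$ and $c_{63}=2.529\times10^5$. These numbers are the same for all repulsive potentials of short range and require no new simulation. Three-body scattering first enters in $c_{41}$ and dominates $c_{63}$. The nonlogarithmic terms of third and fourth order depend on the shape of the potential and are not evaluated.
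\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

An ideal gas of bosons of mass $m$ and density $n_0$ condenses when $n_0\lambda_B^3$ reaches $\zeta(3/2)$, where $\lambda_B=(2\pi\hbar^2/mk_BT)^{1/2}$ is the de Broglie wavelength. The corresponding temperature is
\begin{equation}
T_C^{(0)}=\frac{2\pi\hbar^2}{mk_B}\left[\frac{n_0}{\zeta(3/2)}\right]^{2/3}.
\end{equation}
A repulsion with scattering length $a_s$ moves the transition by $\Delta T_C=T_C-T_C^{(0)}$. In a dilute gas one seeks this shift as an expansion in $x=\alpha_s^{1/3}$, with $\alpha_s=n_0a_s^3$ the gas parameter.

Many approximations have been applied to the leading term. In the improved Hartree-Fock approximation, Thu and Thanh \cite{Thu} reported $\Delta T_C/T_C^{(0)}=cx$ with $c=8/(9\sqrt\pi)\approx0.501$, although in their equation for $T_C$ this number multiplies $\alpha_s^{1/2}$. A controlled treatment must include the critical fluctuations. Baym {\it et al.} \cite{Baym} showed that the shift is linear in $x$ and that $c$ is a property of a three-dimensional classical field. Simulations of that field give $c=1.29(5)$ \cite{KPS} and $c=1.32(2)$ \cite{AM}. The available rigorous upper bounds are of order $\sqrt x$ \cite{SU,Nam}.

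At the next order, Holzmann {\it et al.} \cite{Holzmann} found a logarithm, and Arnold, Moore and Tom\'a\v{s}ik \cite{AMT} obtained the complete result
\begin{equation}
\frac{\Delta T_C}{T_C^{(0)}}=1.32(2)\,x+\left[19.7518\ln x+75.7(4)\right]x^2+\cdots.\label{AMT}
\end{equation}
To our knowledge this is the highest order in the literature, and Ref.~\cite{AMT} explicitly leaves open which powers of $\ln x$ come next. One of its two numerical inputs has recently been redetermined by Okuda \cite{Okuda}.

The purpose of the present paper is to find the form of the series to all orders and to continue Eq.~(\ref{AMT}) through the terms $x^4\ln x$, $x^5\ln^2x$ and $x^6\ln^3x$. From fourth order on, the usual $|\psi|^4$ classical field is insufficient. Sextic and gradient interactions have to be kept, and their logarithms multiply the logarithm of three-body scattering in vacuum.

We use the matching method of Refs.~\cite{BN95,AT,AMT}, the three-body logarithm of Wu \cite{Wu} in the form given by Braaten and Nieto \cite{BN}, and the second-order fugacity series of Ref.~\cite{HYL}. Related logarithms from sextic and gradient operators occur in the lattice corrections to the critical mass \cite{Okuda}. As in Ref.~\cite{AMT}, the derivation is a systematic effective field theory calculation, not a mathematical proof. It relies on the standard property that the critical surface depends smoothly on irrelevant couplings.

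Section~\ref{sec2} constructs the static effective theory and the equations of state on its critical line. Section~\ref{sec3} solves them for the critical temperature. Section~\ref{sec4} contains the conclusions and an outlook.

\section{The equations of state in the static effective theory\label{sec2}}

We set $\hbar=2m=k_BT=1$, so that $\lambda_B=\sqrt{4\pi}$, and write
\begin{equation}
y=a_s/\lambda_B,\qquad \ell=\ln y,\qquad \zeta_k=\zeta(3/2-k),\qquad w=4\pi-3\sqrt3 .
\end{equation}
Numerically $\zeta_0=2.612375$, $\zeta_1=-1.460355$ and $\zeta_3=-0.025485$, while $\zeta_2=-\zeta_0/4\pi$ exactly. All integrals are regularized in $3-\epsilon$ dimensions, and $M$ is the $\overline{\rm MS}$ scale.

For a repulsive potential whose range is finite and of order $a_s$, the Lagrangian density in imaginary time is
\begin{equation}
{\cal L}=\psi^*(\partial_\tau-\nabla^2-\mu)\psi+\frac g2|\psi|^4+\frac{g_3}{6}|\psi|^6+\cdots.\label{L}
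\end{equation}
Here $g=8\pi a_s$, so $g/\lambda_B^3=2y$ and $g^2=256\pi^3y^2$. The three-body coupling runs as $g_3(M)=128\pi wa_s^4[\ln(Ma_s)+{\rm const}]$, where the constant depends on the potential \cite{Wu,BN}. At the thermal scale,
\begin{equation}
g_3(1/\lambda_B)=2048\pi^3wy^4\,[\ell+O(1)].\label{g3}
\end{equation}

Integrating out the nonzero Matsubara frequencies leaves a theory of the static field. With $\rho=|\psi|^2$, we shall find
\begin{equation}
{\cal L}_3=f+|\nabla\psi|^2+r\rho+\frac U2\rho^2+\frac W6\rho^3+\frac h3\left[(\nabla\rho)^2-|\nabla\psi^2|^2\right]+\cdots.\label{L3}
\end{equation}
For $W=h=0$ this is the O(2) model of Ref.~\cite{AMT} with $u=3U$. At its critical point $r(M{=}U)=9{\cal R}U^2$ and $\langle\rho\rangle=3\kappa U/2$, with
\begin{equation}
\kappa=-0.001198(17),\qquad {\cal R}=0.001902(5),\label{input}
\end{equation}
from Refs.~\cite{AM} and \cite{Okuda}, respectively. These are our only nonperturbative inputs.

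We first determine the form of the expansion. The calculation has four steps:

(i) evolve ${\cal L}$ from $M\sim1/a_s$ to $M=1/\lambda_B$;

(ii) match it to ${\cal L}_3$;

(iii) evolve ${\cal L}_3$ to $M=U\approx32\pi^2y/\lambda_B$;

(iv) expand the critical values of $r$ and of the operators in the irrelevant couplings, made dimensionless with powers of $U$.

Steps (ii) and (iv) each involve one scale and produce no logarithm of $y$. In each of steps (i) and (iii), $\ln M$ changes by $\ell+O(1)$.

Write the coefficient of any operator with $2p\ge2$ fields as $y^{p-1}\tilde C$. Initially every $\tilde C$ is of order one or smaller, since a $p$-body interaction is at most of order $a_s^{3p-5}$. A graph with $2p$ legs and $N$ loops carries the factor $y^{p-1+N}$. It can have an overall logarithmic divergence only for even $N$, because its $3N$ momentum integrations act on rational functions of even degree. In step (i) this statement applies after the frequency integrations. Hence $d\tilde C/d(y^2\ln M)$ is a power series in $y$ and the $\tilde C$'s, and its solution is a double power series in $y$ and $y^2\ell$.

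The constant $f$ has the same form. Two-loop vacuum graphs are products of one-loop integrals and have no pole, so $df/d\ln M$ starts at four loops, which is order $y^3$. The critical density is therefore
\begin{equation}
n_C\lambda_B^3=\zeta_0+\sum_{k\ge1}\ \sum_{0\le j\le k/2}b_{kj}\,y^k\ell^j.\label{form}
\end{equation}

Call $k-2j$ the deficit of the term $y^k\ell^j$. Neither the order nor the deficit decreases on multiplication by $y$ or $y^2\ell$. We keep the terms with $k\le6$ and deficit at most one, and those with $k\le4$ and deficit two. The sign $\simeq$ will mean equality up to terms that do not affect these.

A static operator of dimension $3+\delta$, with $[\psi]=1/2$ and a coefficient of order $y^c$, is a relative perturbation of order $y^\sigma$, where $\sigma=c+\delta$. It changes $n_C$ at orders $k\ge\sigma+1$. The operators $W$ and $h$ have $\sigma=3$ and must be kept. The omitted ones are harmless for the following reasons.

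- The operator $|\nabla^2\psi|^2$ is first generated by two thermal loops. It gives $k\ge5$ with deficit at least two.

- All other thermally generated operators, starting with those of type $\psi^8$, $\nabla^2\psi^6$ and $\nabla^4\psi^4$, have $\sigma\ge5$. They give $k\ge6$ with nonzero deficit.

- The effective-range term of ${\cal L}$ is of order $y^3$. It enters the density directly with deficit three. As a static vertex it gives $k\ge5$ with deficit at least two.

- The gradient three-body term and the four-body term are at most of order $y^6\ell^2$ and $y^7\ell^2$. As static vertices they have $\sigma\ge8$.

The density is the derivative of the pressure with respect to $\mu$. On the critical line the equations of state are thus
\begin{equation}
r\simeq9{\cal R}U^2,\qquad n_C\simeq-\partial_\mu f-\frac32\kappa U\,\partial_\mu r,\label{eos}
\end{equation}
where one sets $M=U$ after differentiating. The corrections to $\kappa$ and ${\cal R}$ from step (iv), and the terms containing $\partial_\mu U$, $\partial_\mu W$ or $\partial_\mu h$ times an expectation value, have deficit at least three.

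We now carry out the matching. The couplings of ${\cal L}_3$ are the one-particle irreducible graphs of ${\cal L}$ at zero external frequency, with integrands expanded in the external momenta and the chemical potential. Purely static loops are then scaleless and vanish \cite{AMT}. We sum the tadpoles by trading $\mu$ for $\nu$,
\begin{equation}
\mu=\nu+2g\bar n+3g_3\bar n^2,\qquad \bar n(\nu)=\int_TG=\frac1{\lambda_B^3}\sum_{k\ge0}\frac{\zeta_k\nu^k}{k!}.\label{nu}
\end{equation}
Here $G(P)=(-i\omega_n+p^2-\nu)^{-1}$ and $\int_T=\sum_n\int d^3p/(2\pi)^3$.

At one loop we need $\Pi_{ph}(Q)=\int_TG(P)G(P+Q)$ and $\Pi_{pp}(Q)=\int_TG(P)G(Q-P)$. At zero frequency,
\begin{subequations}\label{Pi}
\begin{align}
\lambda_B^3\Pi_{ph}&=\sum_{j\ge1}\frac{e^{j\nu}}{\sqrt j}\int_0^1ds\,e^{-js(1-s)q^2}=\zeta_1+\zeta_2\left(\nu-\frac{q^2}6\right)+\cdots,\\
\lambda_B^3\Pi_{pp}&=\lambda_B^3\sum_{j\ge1}\int\frac{d^3p}{(2\pi)^3}\frac{e^{j\nu-j(\bm p+\bm q/2)^2}}{p^2+q^2/4-\nu}=2\zeta_1-2\zeta_2\left(\nu-\frac{q^2}3\right)+\cdots.
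\end{align}
\end{subequations}
They induce the quartic action $-2g^2\Pi_{ph}|\rho_q|^2-\frac12g^2\Pi_{pp}|(\psi^2)_q|^2$, whose gradient part has the form shown in Eq.~(\ref{L3}). Through order $\rho^3$ the one-loop potential is $-\bar P(\nu-2g\rho)-\frac12g^2\rho^2\Pi_{pp}(\nu-2g\rho)$, where $\bar P'=\bar n$. Consequently
\begin{equation}
h=\frac{g^2\zeta_2}{\lambda_B^3},\qquad W=-4gh+g_3,\qquad gh=-128\pi^2\zeta_0y^3.\label{hW}
\end{equation}

For the two-loop terms, put $\psi=\sqrt\rho+\chi$. The cubic vertex is $g\sqrt\rho\,(\chi+\chi^*)|\chi|^2$. To first order in $\rho$, the normal propagator is $G$ evaluated at $\nu-2g\rho$, and the anomalous propagator is $-g\rho|G|^2$. The figure-eight and sunset graphs give
\begin{equation}
V_2=-2g^2\rho S+g^3\rho^2\left(4\Pi_{ph}^2+\frac12\Pi_{pp}^2+4\partial_\nu S+\frac{4I}{\lambda_B^6}\right),\label{V2}
\end{equation}
at zero momentum, where
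\begin{equation}
S(p)=\int_TG(Q)\,\Pi_{ph}(Q-P)\Big|_{P=(0,\bm p)},\qquad I=\lambda_B^6\int_T|G(Q)|^2\,\Pi_{ph}(Q)\Big|_{\nu=0}.
\end{equation}

Write each propagator as a sum of heat kernels. The three lines of the sunset have durations $j-s$, $k-s$ and $s$, with integers $j,k\ge1$. With $i=\min(j,k)$, $l=|j-k|$ and $\Delta=jk-s^2$, the Gaussian integral over space gives
\begin{equation}
\lambda_B^6S(p)=\sum_{j,k}\int_0^i\frac{ds}{\Delta^{3/2}}\exp\left[\nu(j+k-s)-p^2\,\frac{s(j-s)(k-s)}{\Delta}\right].\label{S}
\end{equation}
The integrals needed for the first derivatives are elementary:
\begin{subequations}
\begin{align}
\int_0^ids\,\frac{j+k-s}{\Delta^{3/2}}&=\frac1{\sqrt{jk}}+\frac{i}{(i+l)\sqrt{il}},\\
\int_0^ids\,\frac{s(j-s)(k-s)}{\Delta^{5/2}}&=\frac1{3\sqrt{jk}}-\frac{l}{3(i+l)\sqrt{il}}.
\end{align}
\end{subequations}
For $j=k$ the last terms are absent in dimensional regularization.

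These summands are homogeneous of degree $-1$. Their sums over the shell $\max(j,k)=N$ contain no term in $1/N$, so there is no pole, and dimensional and zeta-function regularization agree. We have $\sum(jk)^{-1/2}=\zeta_1^2$. Each pair $(i,l)$ occurs twice, and symmetrizing in $i$ and $l$ reduces the remaining sums to the same one. Therefore
\begin{equation}
\lambda_B^6\,\partial_\nu S=2\zeta_1^2,\qquad \partial S/\partial p^2=0.\label{dS}
\end{equation}
In particular, the gradient term of Eq.~(\ref{L3}) needs no rescaling at order $y^2$.

To find $I$, use $|G|^2={\rm Re}\,G/q^2$ and $q^{-2}=\int_0^\infty dv\,e^{-vq^2}$. This replaces $\Delta$ by $\Delta+vk$ in Eq.~(\ref{S}). Integrating over $v$ and $s$ gives $I=\sum_NT_N$, with
\begin{equation}
T_N=\frac\pi N+2\sum_{i<N}\left(\frac1i+\frac1N\right)\arcsin\sqrt{\frac iN}\equiv\frac\pi2+2\pi\ln2+\frac{2\zeta_1}{\sqrt N}+R_N.
\end{equation}
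Directly, $R_1=0.1363$ and $R_2=0.0663$. The Euler-Maclaurin formula gives
\begin{equation}
R_N=-\frac{5\zeta_2}{3N^{3/2}}-\frac{\pi}{12N^2}-\frac{131\zeta_3}{60N^{5/2}}-\frac{2011\zeta_4}{840N^{7/2}}+\frac{\pi}{120N^4}+\cdots,
\end{equation}
so that $\sum_{N\ge3}R_N=0.3416$. Using $\zeta(0)=-1/2$,
\begin{equation}
I=-\frac\pi4-\pi\ln2+2\zeta_1^2+\sum_NR_N=1.846.
\end{equation}

Let a subscript $T$ denote values at $M=1/\lambda_B$. Closing one line of the three-body vertex adds $3g_3\bar n$ to $U$. Together with Eqs.~(\ref{Pi}), (\ref{V2}) and (\ref{dS}), this yields
\begin{subequations}\label{match}
\begin{align}
U_T/g&\simeq1-12\zeta_1y+(112\zeta_1^2+32I)y^2-4\zeta_2y\nu+48w\zeta_0y^3\ell,\\
r_T&\simeq-(1+16\zeta_1^2y^2)\nu+32\pi C_1y^2.\label{rT}
\end{align}
\end{subequations}
The finite part of the sunset, $C_1=-0.54410$, is taken from Ref.~\cite{AT}. The term $-12\zeta_1y$ agrees with Ref.~\cite{AMT}.

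It remains to match $f$. The Hartree-Fock part of the pressure has $\mu$-derivative $\bar n(\nu)$. The only other graph of order $g^2$, the basketball, adds $8y^2F/\lambda_B^3$ to the pressure, where for $t=-\nu>0$ \cite{HYL}
\begin{equation}
F=\sum_{j\ge1}\frac{e^{-jt}}{\sqrt j}\,\varphi_j(t)^2,\qquad \varphi_j(t)=\sum_{k\ge1}\frac{e^{-kt}}{\sqrt k\,(j+k)}.
\end{equation}
We must remove from $F$ the loops that belong to the static theory. Separating the sum from the corresponding integral gives
\begin{equation}
\varphi_j(t)=\frac{\pi e^{jt}}{\sqrt j}\left(1-{\rm erf}\sqrt{jt}\right)+\delta_j(t),\qquad
\delta_j(t)=\frac{\zeta_1-\zeta_2t}{j}-\frac{\zeta_2}{j^2}+\cdots,
\end{equation}
where $\delta_j$ is analytic in $t$ and has been expanded for small $t$ and large $j$.

Integer powers of $t$ in $F$ have three sources:

- Termwise Taylor expansion, with zeta-function summation first over $k$ and then over $j$. We denote the result by $F_0+F_1\nu+F_2\nu^2/2+\cdots$.

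- The square of the error function at fixed $j$, which gives $4\pi\zeta_1t+\frac{4\pi}3\zeta_2t^2$.

- The cross term with $\delta_j$ in the region $j\sim1/t$, which gives $4\pi\zeta_1t-\frac{8\pi}3\zeta_2t^2$. Here we used $\int_0^\infty dz\,z^{s-1}{\rm erfc}\sqrt z=\Gamma(s+\frac12)/(s\sqrt\pi)$, continued to $s=-1$ and $s=-2$.

The last two contributions add up to $8\pi\zeta_1t-\frac{4\pi}3\zeta_2t^2$. We compare this with the static two-loop pressure $-(\delta U+\frac23ht)\,t/16\pi^2$. The part of the one-loop vertex contained in the basketball is $\delta U=-g^2(2\Pi_{ph}+\Pi_{pp})=-4g^2\zeta_1/\lambda_B^3+O(\nu^2)$. After division by $8y^2/\lambda_B^3$ the two expressions coincide. Only the first contribution therefore belongs to $f$, and the agreement checks Eqs.~(\ref{Pi}) and the value of $h$.

A second check comes from the term $t^{3/2}$ of $F$. Its coefficient receives $\frac83\sqrt\pi\zeta_1^2$ from fixed $j$ and $\frac43\sqrt\pi\zeta_1^2$ from $j\sim1/t$. The sum equals what Eq.~(\ref{rT}) predicts through the static one-loop pressure $r^{3/2}/6\pi$.

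To evaluate $F_1$ and $F_2$, define
\begin{equation}
d_j=j\varphi_j(0)-\pi\sqrt j-\zeta_1=-\frac{\zeta_2}{j}+\frac{\zeta_3}{j^2}-\frac{\zeta_4}{j^3}+\cdots.
\end{equation}
One has $d_1=0.178787$, and the expansion suffices for $j\ge2$. Termwise differentiation gives
\begin{subequations}
\begin{align}
F_1&=\zeta_0\zeta_1^2-\pi^2\zeta_1-\sum_j\left(\frac{2\pi d_j}{j}+\frac{d_j^2}{j^{3/2}}\right)=18.02,\\
F_2&=\zeta_1^3+2\zeta_0\zeta_1\zeta_2+\pi^2\zeta_2+\sum_j\left[2\pi\left(d_j+\frac{\zeta_2}j\right)+\frac{d_j}{\sqrt j}\left(d_j+\frac{2\zeta_2}j\right)\right]=-3.931.
\end{align}
\end{subequations}
The value of $F_1$ reproduces the basketball integral of Ref.~\cite{AMT}, which was obtained by a different method. The matching is completed by
\begin{equation}
-\lambda_B^3\,\partial_\mu f_T\simeq\zeta_0+\zeta_1\nu+\frac{\zeta_2}2\nu^2+\frac{\zeta_3}6\nu^3+8y^2(F_1+F_2\nu).\label{fT}
\end{equation}

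We turn to step (iii). With $\psi=\phi e^{i\theta}/\sqrt2$, the gradient terms of Eq.~(\ref{L3}) become $\frac12[(\nabla\phi)^2+s^2(\nabla\theta)^2]$, where $s=\phi(1-h\phi^2/3)$. They describe a curved field space, so we expand about a constant field in normal coordinates \cite{AFM}. The only cubic vertex is then $V_{abc}$, the third derivative along geodesics of
\begin{equation}
V=\frac r2\phi^2+\frac U8\phi^4+\frac W{48}\phi^6 .
\end{equation}
The only two-loop logarithm comes from the sunset, $-\frac1{12}V_{abc}V_{abc}\int d^3z\,(4\pi|\bm z|)^{-3}$. Hence
\begin{equation}
\frac{dV}{d\ln M}=\frac{V_{111}^2+3V_{122}^2}{192\pi^2},
\end{equation}
where the indices 1 and 2 denote the radial and angular directions.

A geodesic of unit speed obeys $\ddot\phi=H(1-\dot\phi^2)$, with $H=s'/s$. To first order in $h$, it follows that
\begin{subequations}
\begin{align}
V_{111}&=V'''=3U\phi+\tfrac52W\phi^3,\\
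V_{122}&=HV''+\tfrac13(H'-2H^2)V'=\left(U\phi+\tfrac12W\phi^3\right)\left(1-\tfrac23h\phi^2\right).
\end{align}
\end{subequations}
Comparing powers of $\phi$ gives
\begin{equation}
\frac{dr}{d\ln M}=\frac{U^2}{8\pi^2},\qquad \gamma\equiv\frac{d\ln U}{d\ln M}=\frac{9W-2hU}{12\pi^2}.\label{beta}
\end{equation}

The field is not renormalized at order $hU$. Indeed, $h$ changes the quartic vertex $U$ by $\frac h3(q_t^2+q_u^2-2q_s^2)$, where $q_s$ is the total momentum and $q_t,q_u$ are the momentum transfers. This combination averages to zero over the three lines of a sunset. Four-loop terms $WU^2$ and $hU^3$ change $r$ only by $y^5\ell$ and $y^6\ell^2$, and the running of $W$ and $h$ is likewise beyond our accuracy.

Finally we need the running of $f$. Take $r>0$, and let $A=-\sqrt r/4\pi$ be the static tadpole. The static bubble is
\begin{equation}
B(q)=\frac1{4\pi q}\arctan\frac q{2\sqrt r}=\frac1{8q}+\frac{2A}{q^2}+O(q^{-4}).
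\end{equation}
The rings of three bubbles have weights $4/3$ in the particle-hole channel and $1/3$ in the particle-particle channel. We insert the $h$ vertex once and use $q_s^2+q_t^2+q_u^2=\sum_i(p_i^2+r)-4r$, where $p_i$ are the momenta of its four legs. The rings then contribute to the free energy
\begin{align}
&\int\frac{d^3q}{(2\pi)^3}\left\{\frac53U^3B^3+\frac{hU^2}3\left[(3q^2+4r)B^3-4AB^2\right]\right\}\nonumber\\
&\qquad=\left[\frac{U^2(5U+4hr)}{3072\pi^2}+\frac{5hU^2A^2}{12\pi^2}\right]\ln M+\text{finite}.\label{ring}
\end{align}

The remaining logarithms come from attaching a tadpole to the basketball. The basketball alone gives $-(U^2A/8\pi^2)\ln M$, which the running of $r$ cancels for any mass. The tadpole of $h$ rescales the inverse propagator by $1-\frac23hA$. The basketball has four lines and its counterterm has one, so $-(hU^2A^2/4\pi^2)\ln M$ is left over. The tadpole of $W$ shifts $U$ by $3WA$ and leaves $-(3WUA^2/4\pi^2)\ln M$.

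The terms in $A^2$ add up to $-\gamma UA^2\ln M$. They are cancelled by the running of the two-loop free energy $UA^2$, which confirms $\gamma$ independently. The rest of Eq.~(\ref{ring}) requires
\begin{equation}
\frac{df}{d\ln M}=-\frac{U^2(5U+4hr)}{3072\pi^2}.\label{betaf}
\end{equation}

\section{The critical temperature of a homogeneous dilute Bose gas\label{sec3}}

We first integrate the flow. Equations~(\ref{g3}), (\ref{hW}) and (\ref{beta}) give
\begin{equation}
\gamma\simeq\frac{1216}3\zeta_0y^3+1536\pi wy^4\ell.
\end{equation}
With $L=\ln(M\lambda_B)$,
\begin{equation}
U\simeq U_T(1+\gamma L),\qquad r\simeq r_T+\frac{U_T^2}{8\pi^2}(L+\gamma L^2).\label{flow}
\end{equation}
In Eq.~(\ref{betaf}) we may use $\partial_\mu U=-2h$ and $\partial_\mu r=-1$, so that
\begin{equation}
\partial_\mu f\simeq\partial_\mu f_T+\frac{17g^2h}{1536\pi^2}L=\partial_\mu f_T-\frac{544\pi^3\zeta_0}{3\lambda_B^3}\,y^4L.\label{flowf}
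\end{equation}

At $M=U$ one has $L\simeq\ell+\ln32\pi^2$. Define
\begin{equation}
K=\ln32\pi^2+C_1-72\pi^2{\cal R}=3.860(4).
\end{equation}
Solving the first of Eqs.~(\ref{eos}) by iteration, with Eqs.~(\ref{match}) and (\ref{flow}), gives
\begin{align}
\nu_C\simeq32\pi y^2\Big[&\ell+K-24\zeta_1y\ell+(352\zeta_1^2+64I)y^2\ell\nonumber\\
&+\left(\tfrac{1408}3+96w\right)\zeta_0y^3\ell^2+1536\pi wy^4\ell^3\Big].\label{nuC}
\end{align}

For the second of Eqs.~(\ref{eos}) we also need
\begin{subequations}
\begin{align}
-\partial_\nu r&=1+16\zeta_1^2y^2+256\pi\zeta_2y^3\ell+\cdots,\\
\partial_\mu\nu&=(1+4\zeta_1y+4\zeta_2y\nu_C+\cdots)^{-1}.
\end{align}
\end{subequations}
In the product of these two factors with $U$, the terms in $\pi\zeta_2y^3\ell$ have coefficients $256$, $-128$ and $-128$, and cancel. This leaves
\begin{equation}
-\frac32\kappa\lambda_B^3U\partial_\mu r\simeq192\pi^3\kappa y\left[1-16\zeta_1y+\left(\tfrac{1216}3+48w\right)\zeta_0y^3\ell+1536\pi wy^4\ell^2\right].\label{soft}
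\end{equation}

Combining Eqs.~(\ref{fT}), (\ref{flowf}), (\ref{nuC}) and (\ref{soft}), we recover the coefficients of Ref.~\cite{AMT},
\begin{equation}
b_{10}=192\pi^3\kappa,\qquad b_{21}=32\pi\zeta_1,\qquad b_{20}=32\pi\zeta_1K+8F_1-16\zeta_1b_{10},
\end{equation}
and obtain the higher ones:
\begin{subequations}\label{b}
\begin{align}
b_{31}&=-768\pi\zeta_1^2,\\
b_{42}&=-128\pi\zeta_0,\\
b_{41}&=1024\pi\zeta_1(11\zeta_1^2+2I)+256\pi(F_2-\zeta_0K)\nonumber\\
&\quad+\left(\tfrac{1216}3+48w\right)\zeta_0b_{10}+\tfrac{544}3\pi^3\zeta_0,\\
b_{52}&=32\pi\zeta_0\zeta_1\left(\tfrac{1984}3+96w\right)+1536\pi wb_{10},\\
b_{63}&=\tfrac{16384}3\pi^3\zeta_3+49152\pi^2w\zeta_1.
\end{align}
\end{subequations}

Let us now pass from the critical density to the critical temperature. Write Eq.~(\ref{form}) as $n_0\lambda_B^3=\zeta_0e^{E(\ell)}$ and put $\ell_0=\ln(x\zeta_0^{-1/3})$. Then $\ell=\ell_0-E(\ell)/3$ and $T_C/T_C^{(0)}=e^{2(\ell-\ell_0)}$. Lagrange's inversion formula gives
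\begin{equation}
\frac{\Delta T_C}{T_C^{(0)}}=X+\frac14(D+5)X^2+\frac1{24}(D+5)(D+8)X^3+\cdots,
\end{equation}
where $D=d/d\ell_0$ and
\begin{equation}
X=\sum_{k,j}\beta_{kj}x^k\ell_0^j,\qquad \beta_{kj}=-\frac23\,\zeta_0^{-1-k/3}\,b_{kj}.
\end{equation}
Higher powers of $X$ do not contribute to the terms that we keep. The inversion preserves the restriction $j\le k/2$, so
\begin{equation}
\frac{\Delta T_C}{T_C^{(0)}}=\sum_{k\ge1}\ \sum_{0\le j\le k/2}c_{kj}\,x^k\ln^jx,\qquad x=\alpha_s^{1/3},\label{main}
\end{equation}
with
\begin{subequations}\label{c}
\begin{align}
c_{31}&=\beta_{31}+4\beta_{10}\beta_{21},\\
c_{42}&=\beta_{42}+\tfrac94\beta_{21}^2,\\
c_{41}&=\beta_{41}+\tfrac92(\beta_{21}\beta_{20}+\beta_{10}\beta_{31})+\tfrac12\beta_{21}^2+\tfrac{27}2\beta_{10}^2\beta_{21}-\tfrac23c_{42}\ln\zeta_0,\\
c_{52}&=\beta_{52}+5(\beta_{10}\beta_{42}+\beta_{21}\beta_{31})+\tfrac{65}4\beta_{10}\beta_{21}^2,\\
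c_{63}&=\beta_{63}+\tfrac{11}2\beta_{21}\beta_{42}+\tfrac{77}{12}\beta_{21}^3.
\end{align}
\end{subequations}
Equations~(\ref{b}), (\ref{main}) and (\ref{c}) are the main result. Numerical values are listed in Table~\ref{tab1}. The coefficients $c_{42}$ and $c_{63}$ are in closed form and involve no simulation input.

\begin{table}
\caption{\label{tab1}Coefficients of the critical density (\ref{form}) and the critical temperature (\ref{main}). The uncertainties come from Eq.~(\ref{input}). The entry $c_{20}$ differs from Eq.~(\ref{AMT}) only through the updated value of ${\cal R}$.}
\begin{ruledtabular}
\begin{tabular}{cccl}
$(k,j)$ & $b_{kj}$ & $c_{kj}$ & Source\\
\hline
$(1,0)$ & $-7.13(10)$ & $1.32(2)$ & Ref.~\cite{AM}\\
$(2,1)$ & $-146.811$ & $19.7518$ & Ref.~\cite{AMT}\\
$(2,0)$ & $-589(2)$ & $76.0(4)$ & Refs.~\cite{AMT,Okuda}\\
$(3,1)$ & $-5145.5$ & $607(2)$ & present work\\
$(4,2)$ & $-1050.5$ & $952.32$ & present work\\
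$(4,1)$ & $-1.383(2)\times10^5$ & $1.99(1)\times10^4$ & present work\\
$(5,2)$ & $-7.79(4)\times10^5$ & $9.86(3)\times10^4$ & present work\\
$(6,3)$ & $-5.226\times10^6$ & $2.529\times10^5$ & present work
\end{tabular}
\end{ruledtabular}
\end{table}

At each order from the third to the sixth, the next lower power of the logarithm depends on more than $a_s$. The potential-dependent constant in Eq.~(\ref{g3}) accompanies the logarithm that carries the factor $w$. It therefore enters $c_{40}$, $c_{51}$ and $c_{62}$. The coefficient $c_{30}$ depends on the effective range $r_e$ through the Hartree-Fock effective mass \cite{FW}. The interaction $g(1+a_sr_eq^2/4)$ multiplies the kinetic energy by $1+2\pi a_s^2r_en_0$, which adds $2\pi r_e/a_s$ to $c_{30}$.

The rest of that coefficient involves two further perturbative numbers, $r_3$ and $n_3$. Let $r_3y^3$ be the next term of Eq.~(\ref{rT}), which comes from the self-energy $g^3\int_TG(8\Pi_{ph}^2+2\Pi_{pp}^2)$, and let
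\begin{equation}
n_3y^3=-g^3\lambda_B^3\,\partial_\nu\int_T\left(\tfrac43\Pi_{ph}^3+\tfrac13\Pi_{pp}^3\right).
\end{equation}
Keeping the terms in $y^3$ in the steps above gives
\begin{align}
b_{30}={}&n_3+\zeta_1r_3-32\zeta_1F_1-384\pi\zeta_1^2(2K-2C_1+1)\nonumber\\
&+32(6\zeta_1^2+I)b_{10}-3\pi\zeta_0^2\,r_e/a_s.\label{b30}
\end{align}
We have not evaluated $r_3$ and $n_3$. A numerical prediction of $T_C$ therefore still has a relative error of order $x^3$. Once these two numbers are supplied, Table~\ref{tab1} reduces the error to order $x^4$, with no logarithm.

\section{Conclusion and outlook\label{sec4}}

We have continued the expansion of the critical temperature of the homogeneous dilute Bose gas beyond the second-order result of Ref.~\cite{AMT}. The main findings are the following.

- The term of order $x^k$ is a polynomial in $\ln x$ of degree at most $\lfloor k/2\rfloor$. This degree is attained for every $k\le6$.

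- All logarithmic terms through fourth order, and the leading ones at fifth and sixth order, are universal. They are given by Eqs.~(\ref{b}) and (\ref{c}), and need only the two classical-field constants that already appear at second order.

- The leading logarithms do not follow from iterating the second-order one. The three-body logarithm, generated between the lengths $a_s$ and $\lambda_B$, feeds into the flow between $\lambda_B$ and $\lambda_B^2/a_s$. This product accounts for about three quarters of $c_{63}$.

The coefficients grow quickly. For example, $c_{31}/c_{21}\approx31$ and $c_{41}/c_{31}\approx33$, which suggests that truncations of the series are reliable only for $x$ well below $0.03$.

The next step is to evaluate the two sum-integrals in Eq.~(\ref{b30}). Beyond that, $c_{40}$ requires new nonperturbative information, namely the response of the critical classical field to the couplings $W$ and $h$. The matching coefficients and flow equations found here could also be applied to the trapped gas of Ref.~\cite{AT}.

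\end{document}
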